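\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}{\operatorname{av}}
\newcommand{\Pf}{\operatorname{Pf}}

\begin{document}

\title{Phase transition for fermions in the presence of topology fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We take the sum over topologies for massless lattice fermions directly in
coordinate space, in $d\geq 3$ dimensions. We prove that the instability found
by Kirillov and Savelova is exact for two Grassmann components per site, while
for four or more components fermions are stable when voids are rare. For a large
number of components we obtain the phase diagram: the massless pole survives up
to a first order transition, beyond which fermions are massive and no symmetry
is broken.
\end{abstract}

\section{Introduction}

In Ref. \cite{KS} Kirillov and Savelova extended to fermions their sum over
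topologies \cite{KSb}, in which physical space is coordinate space with voids
removed. They found that the Green function acquires the cutoff factor
$\overline N=Z_p/(1+Z_p)$, where $Z_p$ is the determinant of one mode. For
fermions $Z_p$ vanishes on the mass shell, and the pole disappears. They inferred
a phase transition, left open its mechanism and the stable topology, and modified
the action on phenomenological grounds. Their computation replaces the sum over
subsets of space by a sum over independent occupation numbers of Fourier modes.
Here we take the sum on a lattice without this replacement.

The outcome depends on the number $F$ of fermion components per site. For $F=2$ a
void is a mass term, and the formula of Ref. \cite{KS} is exact. For $F\geq4$ it
is not, and the pole can survive with the action unchanged. For large $F$ we prove
that the transition exists, locate it with exponential accuracy, and determine the
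behavior of the Green function at every coupling on either side of it.

For $F=4$ our sum is the fermion bag representation of a standard model of
symmetric mass generation \cite{AC1,Cat}, a mechanism which goes back to
Ref. \cite{EP}. Weak and strong coupling expansions give there a massless phase
and a symmetric massive phase. Whether the two meet directly has been studied by
simulation. The evidence favors a direct transition in three dimensions
\cite{AC1,MBCM} and a narrow broken phase in four \cite{AC2}, which appears to
close when a further coupling is tuned \cite{BCHH}. On the rigorous side, Dirac
and Weyl points are known to survive weak short range interactions \cite{GM}.
Reflection positivity has been used to select the $\pi$-flux background
\cite{Lieb,GP}, and to prove chiral symmetry breaking in lattice Gross--Neveu
models with many flavors \cite{FG}. We know of no earlier proof that a massless
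and a symmetric massive phase meet directly in a model of this kind. The
difficulty is that near the transition large voids are suppressed only by their
surface, and interact through massless fields. We deal with it in Section 6.

Let us define the sum. The coordinate space is $\Lambda=(\mathbb Z/L\mathbb Z)^d$,
where $d\geq3$ and $L$ is a large power of two. On antiperiodic functions the
staggered Dirac operator is
\[
K=\kappa\sum_{\mu}(T_\mu-T_\mu^{-1}),\qquad
(T_\mu f)(x)=(-1)^{x_1+\dots+x_{\mu-1}}f(x+e_\mu).
\]
Consider functions $e^{ipx}\phi(x)$ with $\phi$ of period two and
$|p_\mu|<\pi/2$. On them $T_\mu$ acts as $e^{ip_\mu}\gamma_\mu$, where the
$\gamma_\mu$ are anticommuting hermitian matrices with $\gamma_\mu^2=1$. Thus
\[
K(p)=2i\kappa\sum_\mu\gamma_\mu\sin p_\mu,\qquad K(p)^2=-\kappa^2\omega^2,\qquad
\omega^2=4\sum_\mu\sin^2p_\mu .
\]
We write $\av$ for the average over the allowed momenta and fix $\kappa$ by
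$\det K=1$, i.e., $\ln\kappa^2=-\av\ln\omega^2$. Then $\kappa$ has a positive
limit as $L\to\infty$.

A topology is a physical space $V\subset\Lambda$, with the set of voids
$W=\Lambda\setminus V$. Let $K_V$ be the restriction of $K$ to $V$, and let $F$ be
even. The partition function is
\begin{equation}
\Xi=\sum_W w(W),\qquad w(W)=v^{|W|}(\det K_V)^{F/2}\geq0 . \label{sum}
\end{equation}
The fugacity $v>0$ represents the cosmological term\footnote{Another hopping
amplitude $t$ and a fugacity $u$ correspond to $v=u(\kappa/t)^{F/2}$.}. We denote
by $P$ the probability $w/\Xi$ and by $\mathsf E$ its mean value.

Introduce Grassmann variables $\chi_x^a$, $a=1,\dots,F$, and put
\[
S_A=\frac12\sum_a(\chi^a,K_A\chi^a),\qquad
\Phi_x=i^{F/2}\chi_x^1\cdots\chi_x^F,\qquad \Phi_A=\prod_{x\in A}\Phi_x ,
\]
\[
\int_Af=\int\prod_{x\in A}d\chi_x\,e^{-S_A}f,\qquad \int d\chi_x\,\Phi_x=1 .
\]
Then $\int_A1=(\Pf K_A)^F$, and $\int_\Lambda$ is the normalized Gaussian integral
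with covariance $C=K^{-1}$. A factor $\Phi_x$ deletes the site $x$. Hence
\[
\Xi=\int_\Lambda\prod_x(1+v\Phi_x),\qquad
\langle f\rangle=\Xi^{-1}\int_\Lambda f\prod_x(1+v\Phi_x).
\]
The Green function is $G(x,y)=\langle\chi_x^1\chi_y^1\rangle=\mathsf E\,G_W(x,y)$,
where $G_W$ is $K_V^{-1}$ extended by zero. As in Ref. \cite{KS}, the cutoff
function is $\overline N(p)=K(p)G(p)$.

By a state we mean a limit of all correlation functions along a sequence
$L\to\infty$. We call it \emph{massless with accuracy $\varepsilon$} if for some
number $Z$ and almost all $p$
\begin{equation}
|Z-1|\leq\varepsilon,\qquad \|\overline N(p)-Z\|\leq\varepsilon|p|^{1/2}.
\label{ml}
\end{equation}
The Green function then has the Dirac pole with residue $Z$. We call the state
\emph{symmetric massive} if it has all the symmetries of the action, the connected
correlation of any two local polynomials in $\chi$ decays exponentially with their
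distance, and $\overline N(p)=O(p^2)$. Our results are as follows.

\medskip\noindent(A) \emph{For $F=2$ and every $v$,
$\overline N=Z_p/(1+Z_p)$ with $Z_p=\kappa^2\omega^2/v^2$.}

\medskip\noindent(B) \emph{For every even $F\geq4$ and small $v$, all states are
massless with accuracy $O(v)$. For $v>4d-2$ all states are symmetric massive.}

\medskip\noindent(C) \emph{There are $F_0$ and $\eta>0$, depending only on $d$, such
that for every even $F\geq F_0$ there is a number $v_c$ with
$|v_c-1|\leq e^{-\eta F}$ and the following properties. For every $v<v_c$ all
states are massless with accuracy $e^{-\eta F}$, and the mean density of voids is
at most $e^{-\eta F}$. For every $v>v_c$ all states are symmetric massive, and this
density is at least $1-e^{-\eta F}$.}

\medskip
The main result is (C). Statement (B) puts the usual expansions on a rigorous
footing, and (A) is immediate. Indeed, for $F=2$ the integral is Gaussian with the
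kernel $K+v\sigma_2$, where the Pauli matrix acts on the flavor index. The flavor
diagonal part of its inverse is $K/(K^2-v^2)$.

From now on $F\geq4$. Positive constants $c$ and $\eta$ depend only on $d$, unless
stated otherwise, and may change from line to line. Distances on the lattice are
taken in the maximum norm, while links join nearest neighbors.

Let us record the symmetries. The shifts
$f(x)\mapsto(-1)^{x_{\mu+1}+\dots+x_d}f(x+e_\mu)$ commute with all $T_\nu$. The
reflection of $x_\mu$, taken with the factor $(-1)^{x_\mu}$, changes $T_\mu$ into
$-T_\mu^{-1}$. The exchange of $x_\mu$ and $x_{\mu+1}$, taken with the factor
$(-1)^{x_\mu x_{\mu+1}}$, exchanges $T_\mu$ and $T_{\mu+1}$. Finally, $SU(F)$ acts
by the fundamental representation on even sites and by its conjugate on odd sites.

Since $F>2$, an invariant quadratic form is $\sum_a(\chi^a,Q\chi^a)$, where $Q$
joins only sites of opposite parity. By the shifts,
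$Q=\sum_nt_nT^n$, where $T^n=T_1^{n_1}\cdots T_d^{n_d}$ and $\sum_\mu n_\mu$ is
odd. Reflections remove the terms with some $|n_\mu|=L/2$, and show that $t_n$ is
multiplied by $(-1)^{n_\mu}$ when $n_\mu$ changes sign. So the sum of $t_n$ over
each class of $n$ modulo two vanishes. The sum of $n_\mu t_n$ vanishes except over
the class of $e_\mu$, and there it does not depend on $\mu$. Taylor's formula now
gives a number $z$ such that
\begin{equation}
|z|+\frac{\|Q(p)\|}{|p|}\leq c\sum_n|t_n||n|,\qquad
\|Q(p)-zK(p)\|\leq c\,p^2\sum_n|t_n||n|^2 . \label{sym}
\end{equation}

\section{The weight of voids}

Assign to each site a letter $\alpha_x$, which is either a subset of
$\{1,\dots,F\}$ or a star. A subset stands for the product of the corresponding
$\chi_x^a$, and a star stands for $1+v\Phi_x$. Let $I(\alpha)$ be the absolute
value of $\int_\Lambda$ of the product of all the letters. It is invariant under
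the lattice symmetries. Put $q=|\Lambda|^{-1}\ln\Xi$. We show that for large $L$
\begin{equation}
I(\alpha)\leq\exp\Big\{q\,n_\star
-\sigma\sum_{\langle xy\rangle}|\alpha_x\triangle\alpha_y|\Big\}. \label{main}
\end{equation}
Here $n_\star$ is the number of stars, the sum is over links with no star at either
end, and $\sigma>0$ depends only on $d$.

Let $\Lambda_+$ be the half $1\leq x_1\leq L/2$, and let $\theta$ be the reflection
$x_1\to1-x_1$. Let $\Theta$ be the antilinear map which reverses products and sends
$\chi_x$ to $-\chi_{\theta x}$ for $x\in\Lambda_+$. Then
$\Theta\Phi_x=\Phi_{\theta x}$. Using antiperiodicity we find
\[
-S_\Lambda=-S_{\Lambda_+}-\Theta S_{\Lambda_+}
+\kappa\sum_{x,a}\Theta(\chi_x^a)\chi_x^a ,
\]
where $x$ runs over the two faces of $\Lambda_+$. We expand the exponential of the
last term in monomials $\chi_B$. For $f,g$ supported in $\Lambda_+$ this gives
\begin{equation}
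\int_\Lambda\Theta(f)g=\sum_B\kappa^{|B|}\,
\overline{\int_{\Lambda_+}\chi_Bf}\ \int_{\Lambda_+}\chi_Bg . \label{rp}
\end{equation}
By the Schwarz inequality, $I(\alpha)$ is at most the geometric mean of its values
on the two configurations obtained by reflecting either half. By symmetry this
holds for every plane which bisects links. Since $L$ is a power of two, iteration
gives the chessboard estimate \cite{FILS}. Namely, tile $\Lambda$ by $M$ single
sites or by $M$ aligned dominoes. The value of a tile is $I^{1/M}$, computed on the
configuration obtained by reflecting this tile over all of $\Lambda$. Then
$I(\alpha)$ is at most the product of the values of its tiles.

For single sites the value of a star is $e^q$. The value of a subset is one, since
each flavor gives either $1$ or $|\Pf K|=1$. Hence $I(\alpha)\leq e^{qn_\star}$,
and a domino with $k$ stars has a value at most $e^{kq}$.

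For a domino with two subsets the integral factorizes over flavors. A flavor which
is in both subsets or in neither gives one. A flavor which is in just one of them
lives on slabs of thickness two, which fill half of $\Lambda$. The hopping across a
slab anticommutes with the other hopping terms, so that on a slab
$-K^2=\kappa^2(1+\omega_\perp^2)$. Here $\omega_\perp^2$ is the sum for $\omega^2$
with one direction omitted. This flavor therefore gives the factor $e^{-s}$, where
\[
s=\frac14\av\ln\frac{\omega^2}{1+\omega_\perp^2}.
\]
The limit of $s$ is positive, because for $t>0$
\[
\frac1\pi\int_{-\pi/2}^{\pi/2}\ln(t+4\sin^2p)\,dp
=\ln\frac{t+2+\sqrt{t^2+4t}}2>\ln(1+t).
\]
Every link is a domino in exactly one of the $2d$ tilings. The geometric mean of
the $2d$ estimates gives (\ref{main}) with $\sigma=(\lim s)/4d$.

In particular $\det K_V\leq1$, with equality for the full and for the empty space.
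Therefore
\begin{equation}
\max(0,\ln v)\leq q\leq\ln(1+v). \label{q}
\end{equation}
Let $W_0\subset A$, and let $m$ links join $W_0$ to $A\setminus W_0$. Placing stars
outside $A$ we get
\begin{equation}
P(W\cap A=W_0)\leq v^{|W_0|}e^{-q|A|-\sigma Fm}\leq e^{-\sigma Fm}. \label{pe}
\end{equation}

The quantity $q$ has a limit. Indeed, keep $\kappa$ fixed and allow unequal sides.
Formula (\ref{rp}) gives $\Xi=\sum M_{BB'}^2$, where
\[
M_{BB'}=\kappa^{(|B|+|B'|)/2}
\Big|\int_{\Lambda_+}\chi_B\chi_{B'}\prod_{x\in\Lambda_+}(1+v\Phi_x)\Big|
\]
and $B,B'$ refer to the two faces. A torus with one side doubled consists of four
such slabs, so its partition function is at most $\operatorname{Tr}M^4\leq\Xi^2$.
Thus at fixed $\kappa$ the quantity $q\geq\ln v$ decreases when $L$ is doubled. A
change of $\kappa$ rescales $v$ and shifts $q$ by a known constant, and
$0\leq\partial q/\partial\ln v\leq1$. So $q$ also converges with our choice of
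$\kappa$.

We need one more identity. Let $\chi_A$ be a monomial of degree $|A|$ in which the
flavor $a$ occupies the sites $A^a$. Put $w_A(W)=v^{|W|}\int_V\chi_A$ if all
$A^a\subset V$, and $w_A(W)=0$ otherwise. In the first case, factorization over
flavors gives
\begin{equation}
|w_A(W)|=v^{-|A|/F}\prod_aw(W\cup A^a)^{1/F}. \label{ho}
\end{equation}
By H\"older's inequality $|\langle\chi_A\rangle|\leq v^{-|A|/F}$, so states exist.
The same identity gives $w(W)|G_W(x,y)|^F\leq v^{-2}w(W\cup\{x,y\})$ for
$x,y\in V$. Hence
\begin{equation}
\mathsf E\,|G_W(x,y)|^F\leq v^{-2}. \label{mom}
\end{equation}
This remains true if we condition on the absence of voids in a set which contains
neither $x$ nor $y$.

\section{Phase transition}

In this section $F$ is large, and we argue in the spirit of Ref. \cite{KSh}. Sites
are adjacent if their distance is one, and connectedness refers to this adjacency.
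A connected set is small if its diameter is less than $L/4$. Its hull is the set
with all holes filled, i.e., the complement of the one component of its complement
which is not small. We call such hulls droplets. Two disjoint, nonadjacent small
sets have hulls which are either nested, or disjoint and nonadjacent.

For a droplet $H$, let $\partial H$ be the set of its sites adjacent to its
complement. Both $\partial H$ and the corresponding outer boundary are connected
\cite{Tim}, and $H$ is the hull of $\partial H$. So if $|\partial H|=n$, then
$\operatorname{diam}H<n$ and $|H|\leq n^d$. At most $c^n$ such droplets contain a
given site.

Call a site mixed if the cube of side three centered at it meets both $V$ and $W$.
This cube then contains a link from $V$ to $W$. Any set $A$ contains at least
$5^{-d}|A|$ sites with disjoint cubes. Summing (\ref{pe}) over the configurations in
these cubes we find, uniformly in $v$,
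\begin{equation}
P(\mbox{all sites of $A$ are mixed})\leq\delta^{|A|},\qquad \delta=e^{-\eta F}.
\label{mix}
\end{equation}
If $H$ is the hull of a small component of $W$ or of $V$, then all sites of
$\partial H$ are mixed.

Let $\mathcal A$ be the event that all components of $W$ are small, and
$\mathcal B$ the same event for $V$. We call the maximal hulls of these components
the outer droplets. By (\ref{mix}), all components of the set of mixed sites are
small with probability tending to one. The complement of their hulls is then
connected, since a path can be led round each maximal hull along its outer boundary.
This complement has no mixed sites, so it lies entirely in $V$ or entirely in $W$.
Thus $P(\mathcal A\cup\mathcal B)\to1$.

Let $\rho=|W|/|\Lambda|$, and take $k$ sites with mutual distances larger than $2R$.
Suppose that $\mathcal A$ holds and all these sites are voids. Then either one of
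their outer droplets has $|\partial H|>R$, or they lie in $k$ disjoint droplets. By
(\ref{mix}) the probability is at most $k(c\delta)^R+(c\delta)^k$. Letting first $L$
and then $R$ grow, we get
$\limsup\mathsf E[\rho^k;\mathcal A]\leq(c\delta)^k$ for every $k$. The same holds
for $1-\rho$ on $\mathcal B$. With $\epsilon=2c\delta$ it follows that
\begin{equation}
P(\mathcal A,\ \rho>\epsilon)\to0,\qquad P(\mathcal B,\ \rho<1-\epsilon)\to0 .
\label{den}
\end{equation}

The limit $q(v)$ is convex in $\ln v$. By the exponential Chebyshev inequality,
$\rho$ concentrates on the interval between its left and right derivatives with
respect to $\ln v$. So wherever the derivative exists, it is at most $\epsilon$ or
at least $1-\epsilon$. By (\ref{q}) both cases occur. Let $v_c$ be the point where
the derivative jumps from one range to the other. Concentration and (\ref{den}) give
\begin{equation}
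P(\mathcal A)\to1\quad(v<v_c),\qquad P(\mathcal B)\to1\quad(v>v_c), \label{ph}
\end{equation}
together with the bounds on the density in (C). Further, (\ref{q}) gives
\[
\ln v_c\leq q(v_c)\leq q(\epsilon v_c)+\epsilon\ln\frac1\epsilon
\leq\ln(1+\epsilon v_c)+\epsilon\ln\frac1\epsilon .
\]
Applying the same argument to $q-\ln v$ on $[v_c,v_c/\epsilon]$, we get this
inequality with $1/v_c$ in place of $v_c$. Hence $|v_c-1|\leq e^{-\eta F}$.

\section{The massive phase}

We use two independent copies $W,W'$, as in disagreement percolation \cite{BM}. Let
$\chi_A,\chi_B$ be monomials with disjoint supports. Their connected correlation is
\[
\Xi^{-2}\sum_{W,W'}\big[w_{AB}(W)w(W')-w_A(W)w_B(W')\big],
\]
where $w_{AB}$ refers to $\chi_A\chi_B$. Let $\mathcal J$ be the event that the
supports are joined by a path of links inside the union of $V$, $V'$ and the
supports. If $\mathcal J$ fails, exchange $W$ and $W'$ on the set of sites which can
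be reached by such paths from the support of $\chi_B$. This map is an involution.
The integrals factorize across voids, so it turns the first term into the second,
and these contributions cancel.

The event $\mathcal J$ does not change when $W,W'$ are changed on the supports.
Hence (\ref{ho}) and H\"older's inequality give
\[
|\langle\chi_A\chi_B\rangle-\langle\chi_A\rangle\langle\chi_B\rangle|
\leq2v^{-(|A|+|B|)/F}(P\times P)(\mathcal J).
\]
On $\mathcal J$ some path in $V\cup V'$ starts next to one support and ends next to
the other. It remains to show that a path from a given site reaches a distance $R$
with exponentially small probability.

By (\ref{pe}) and (\ref{q}), $n$ given sites lie in $V\cup V'$ with probability at
most $(2/v)^n$. At most $2d(2d-1)^{n-1}$ self-avoiding paths with $n$ sites start at
a given site. This suffices when $v>4d-2$, for every $F$.

Now let $F$ be large and $v>v_c$. By (\ref{ph}) we may assume $\mathcal B$ in both
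copies, so the path is covered by outer droplets of $V$ and $V'$. Among them we can
choose distinct droplets $H_1,\dots,H_k$ such that $H_1$ contains the starting point,
each meets or is adjacent to the previous one, and the numbers $n_i=|\partial H_i|$
have a sum at least $R$. For given $n_i$ there are at most $\prod c^{n_i}$ choices.
Droplets of the same copy are disjoint, so by (\ref{mix}) each choice has probability
at most $\prod\delta^{n_i}$. The total is at most $(c\delta)^R$.

Thus in both cases every state clusters exponentially. It inherits all the
symmetries from the torus, so none of them is spontaneously broken. Applying
(\ref{sym}) to $G$ we get $G(p)=O(|p|)$ and $\overline N(p)=O(p^2)$. This proves the
massive parts of (B) and (C).

\section{The pole in the case of a weak interaction}

Here we adapt the fermionic renormalization group \cite{GM,GMR}. We give the
argument because we need interactions of arbitrary degree and bounds uniform in $F$.
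Let $\mu_g*$ denote convolution with the Gaussian measure of covariance $g$, diagonal
in flavor. For a kernel $g$ and a polynomial $f=\sum f_A\psi_A$ put
\[
|g|_\ell=\sup_x\sum_y|g_{xy}|\Big(1+\frac{|x-y|}\ell\Big)^2,\qquad
\|f\|_h=\sum_A|f_A|h^{|A|},
\]
\[
\|f\|_{h,\ell}=\sup_x\sum_{A\ni x}|f_A|h^{|A|}
\Big(1+\frac{\operatorname{diam}A}\ell\Big)^2 .
\]
The last sum is over monomials with a variable at $x$. The first two norms are
submultiplicative. Fix an integer $r\geq0$ and $h>0$ such that for large $L$
\begin{equation}
D_0=\Big(1-\frac{\omega^2}{4d}\Big)^rC,\qquad \av\|D_0(p)\|\leq\frac{h^2}{128}.
\label{D0}
\end{equation}
Up to the last paragraph of this section, constants may depend on $r$ and $h$. We
prove the following.

\medskip\noindent(D) \emph{There are $\ell_0,\varepsilon_*,c$, independent of $F$ and
$L$, with this property. Let $\Pi$ be an even invariant polynomial such that
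$\mu_{C-D_0}*\Pi$ is a nonzero multiple of $e^{\mathcal V_0}$, where
$\varepsilon=\|\mathcal V_0\|_{h,\ell_0}\leq\varepsilon_*$. Then the Green function
$\widetilde G=\int_\Lambda\chi_x^1\chi_y^1\Pi\big/\int_\Lambda\Pi$ obeys (\ref{ml})
with accuracy $c\varepsilon$ at all allowed momenta.}

\medskip
Consider first one integration. Let $g$ join only sites of opposite parity, and put
$b^2=\av\|g(p)\|$. By the Gram--Hadamard inequality a moment of $k$ variables is at
most $b^k$. In particular
\begin{equation}
\|\mu_g*f\|_h\leq\|f\|_{h+b}. \label{gram}
\end{equation}
We recall the tree formula \cite{Les,GMR}. For even $\mathcal V$, the term of order
$m$ in $\ln\mu_g*e^{\mathcal V}$ is $1/m!$ times a sum over trees on $m$ copies of
$\mathcal V$. Each line of the tree contracts two variables by $g$. The other
variables are convolved with the covariance $s_{ij}g$, averaged with a probability
measure over positive semidefinite matrices $s$ with unit diagonal. The bound $b^k$
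holds for this covariance as well.

Let $b\leq h/8$, and measure the result with $h/2$ in place of $h$. A monomial of
degree $k$ at a vertex with $n$ lines gives at most
\[
n!\binom kn(3h/4)^{k-n}\leq n!\,(4/h)^nh^k .
\]
By Cayley's formula, the sum of $\prod n_i!$ over trees is
$(m-2)!\binom{3m-3}{m-2}\leq(m-2)!\,8^{m-1}$ for $m\geq2$. The diameter weight is
submultiplicative along a tree, and there are $m$ choices of the vertex which
contains the fixed site. So the term of order $m$ is at most
$(128h^{-2}|g|_\ell\|\mathcal V\|_{h,\ell})^{m-1}\|\mathcal V\|_{h,\ell}$. Omitting
constant terms here and below, we obtain
\begin{equation}
\|\ln\mu_g*e^{\mathcal V}\|_{h/2,\ell}\leq2\|\mathcal V\|_{h,\ell}
\quad\mbox{if}\quad 256\,|g|_\ell\|\mathcal V\|_{h,\ell}\leq h^2 . \label{step}
\end{equation}

Now put $\lambda=2^{10}$, $\ell_j=\ell_0\lambda^j$ and $h_j=h\lambda^{-(d-1)j/2}$.
Let $\theta_0=1$, and for $j\geq1$ let $\theta_j=\theta(\ell_j|p|)$. Here $\theta$ is
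a smooth nonincreasing function, equal to one on $[0,1]$ and to zero beyond $2$. We
write $\mathcal V_j=-\frac12(\psi,Q_j\psi)+\mathcal U_j$, where $\mathcal U_j$ has
degree at least four. Completing the square gives, with $M_j=(1+D_jQ_j)^{-1}$,
\[
(\mu_{D_j}*e^{\mathcal V_j})(\psi)\propto
e^{-\frac12(\psi,Q_jM_j\psi)}(\mu_{M_jD_j}*e^{\mathcal U_j})(M_j\psi).
\]
We define the next step by
\[
D_{j+1}=\theta_{j+1}M_jD_j,\qquad g_j=M_jD_j-D_{j+1},\qquad
\mathcal V_{j+1}=\ln\mu_{g_j}*e^{\mathcal U_j}.
\]
All these objects are invariant. Put $\Sigma_j=\sum_{i<j}Q_i$. Since $\theta_j=1$ on
the support of $\theta_{j+1}$, we have
\begin{align*}
D_j&=\theta_j(1+D_0\Sigma_j)^{-1}D_0,\\
g_j&=(\theta_j-\theta_{j+1})(1+D_0\Sigma_j+\theta_jD_0Q_j)^{-1}D_0 .
\end{align*}
We show by induction that
\begin{equation}
\lambda^{dj}\|\mathcal U_j\|_{h_j,\ell_j}\leq\varepsilon\lambda^{-j/2},\qquad
\ell_j|Q_j|_{\ell_j}\leq c\varepsilon\lambda^{-j/2}. \label{ind}
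\end{equation}

Assume this up to $j$. By (\ref{sym}),
$\|D_0(p)Q_i(p)\|\leq c\varepsilon\lambda^{-i/2}$ for $i\leq j$. So for small
$\varepsilon$ we have $\|g_j(p)\|\leq2\theta_j\|D_0(p)\|$. The condition
$b\leq h_j/8$ then follows from (\ref{D0}) for $j=0$. For $j\geq1$ it follows from
$\av\theta_j\|C(p)\|\leq c\ell_j^{1-d}$, once $\ell_0$ is large.

To estimate $|g_j|_{\ell_j}$, let $B_j$ be $D_0$ times a smooth cutoff to the shell
$|p|\sim1/\ell_j$, equal to one on the support of $\theta_j-\theta_{j+1}$. For $j=0$
the shell extends to the boundary of the zone. Integration by parts and periodization
give
\[
|\theta_j|_{\ell_j}\leq c,\qquad |B_j|_{\ell_j}\leq c\ell_j,\qquad
|(T_\mu^2-1)B_j|_{\ell_j}\leq c .
\]
The class sums of the coefficients of $Q_i$ vanish, so
$Q_i=\sum t_nT^{\bar n}(T^{n-\bar n}-1)$. Here $\bar n\in\{0,1\}^d$ is $n$ modulo two,
and $T^{n-\bar n}$ is an ordinary translation. For $i\leq j$, telescoping gives
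\[
|(T^{n-\bar n}-1)B_j|_{\ell_j}\leq c\min(|n|,\ell_j)\Big(1+\frac{|n|}{\ell_j}\Big)^2
\leq c\ell_i\Big(1+\frac{|n|}{\ell_i}\Big)^2 .
\]
Hence $|B_jQ_i|_{\ell_j}\leq c\varepsilon\lambda^{-i/2}$. In the formula for $g_j$ we
may replace $D_0$ by $B_j$. The Neumann series then gives
$|g_j|_{\ell_j}\leq c\ell_j$.

Thus (\ref{step}) applies for small $\varepsilon$, uniformly in $j$, and
$\|\mathcal V_{j+1}\|_{h_j/2,\ell_j}\leq2\|\mathcal U_j\|_{h_j,\ell_j}$. This gives
the second bound in (\ref{ind}) for $j+1$, with a constant which does not grow. For
terms of degree at least four, the passage from $h_j/2$ to $h_{j+1}$ gains the factor
$16\lambda^{2-2d}$. Since $32\lambda^{2-d}\leq\lambda^{-1/2}$, the first bound follows
as well. After finitely many steps $D_j=0$.

Let $-\frac12(\psi,\mathcal Q\psi)$ be the quadratic part of $\ln\mu_C*\Pi$. Then
$\widetilde G=C-C\mathcal QC$, and the recursion gives
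\[
\mathcal Q=\sum_jM_0^{T}\cdots M_{j-1}^{T}\,Q_j\,M_j\cdots M_0 .
\]
Given $p$, let $J$ be the first index with $\ell_J|p|>1$. The terms with $j\geq J$ sum
to $O(\varepsilon|p|^{3/2})$. For $j<J$ we have
$M_j\cdots M_0=(1+D_0\Sigma_{j+1})^{-1}$, and these terms telescope to
$\Sigma_J(1+D_0\Sigma_J)^{-1}$. Let $z_j$ be the number in (\ref{sym}) for $Q_j$, and
put $\zeta=\sum_jz_j=O(\varepsilon)$. By (\ref{sym}) and (\ref{ind}),
$\Sigma_J=\zeta K+O(\varepsilon|p|^{3/2})$. Also $D_0K=1+O(p^2)$. Therefore
\[
K\widetilde G=1-\mathcal QC=\frac1{1+\zeta}+O(\varepsilon|p|^{1/2}),
\]
which proves (D).

A bound (\ref{ml}) which is uniform in $L$ passes to every state. Indeed, extend the
symbols of the Green functions as piecewise constant functions. They are bounded in
$L^2$ because $d\geq3$. We may pass to a subsequence on which they converge weakly and
$Z$ converges, and weak limits preserve the bound.

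Finally, take $r=0$ and a fixed $h=h_*$ which satisfies (\ref{D0}). For
$\mathcal V_0=v\sum\Phi_x$ we have $\varepsilon=vh_*^F$. This completes the proof of
(B). It also proves the massless part of (C) for $v\leq(2h_*)^{-F}$.

\section{Large voids}

It remains to treat large $F$ and $(2h_*)^{-F}\leq v<v_c$. In this range $v\leq2$ and
$v^{-2/F}\leq c$. By (\ref{ph}) we may assume $P(\mathcal A)\geq1/2$.

A droplet $H$ enters the path integral as $\xi(H)\Phi_H$, where
\begin{equation}
\xi(H)=\sum_{\partial H\subset W\subset H}v^{|W|}\int_{H\setminus W}1
\ \leq\ e^{q|H|}. \label{xi}
\end{equation}
The bound is (\ref{main}) with stars on $H$ and $\Phi_x$ elsewhere. This interaction
occupies the whole volume of $H$, while near $v_c$ only its surface is suppressed. So
we cannot apply (D) directly.

Following the idea of Pirogov and Sinai \cite{PS}, we refill the droplet with the
stable phase and keep only a thin wall. With ordinary boundary conditions this fails,
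since the fermion determinant of the interior may even vanish. We therefore impose on
the interior the boundary state which is produced by the rest of the interacting
torus.

Let $X$ be a connected set with $\partial H\subset X\subset H$, so that $H$ is its
hull. Define its core $\Delta=H\setminus X$, its collar $\Gamma$ as the set of sites
of $X$ adjacent to $\Delta$, and $\pi_X=P(W\cap\Gamma=\emptyset)$. We call $X$ a wall
of $H$ if
\begin{equation}
|X|\leq2|\partial H|,\qquad \pi_X\geq c_1^{-|\partial H|}, \label{wall}
\end{equation}
where $c_1$ is a large constant which depends only on $d$.

Every droplet has a wall. To see this, fix $H$ and sample $W$ from $P$. Let $U$
consist of the components of $W$ which meet $\partial H$, together with all sites
adjacent to them. Put $X(W)=\partial H\cup(U\cap H)$. This set is connected, because a
path cannot leave $H$ without meeting $\partial H$. All neighbors of a void in $X(W)$
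lie in $U$, so the collar of $X(W)$ has no voids. By (\ref{mix}),
$\mathsf E[|U|;\mathcal A]\leq c\delta|\partial H|$. So $|X(W)|\leq2|\partial H|$ with
probability at least $1/4$. There are at most $c^{|\partial H|}$ connected sets of
this size which contain $\partial H$. The most probable of them satisfies
(\ref{wall}).

For a wall $X$ and a polynomial $f$ in the variables of its core, put
\[
\mathcal E_X(f)=\frac1{\Xi\pi_X}\int_\Lambda f
\prod_{x\notin\Delta\cup\Gamma}(1+v\Phi_x)=\int_\Delta\Omega_Xf .
\]
The even polynomial $\Omega_X$ is obtained by integrating out the variables outside
$\Delta$. It depends only on sites of $\Delta$ adjacent to $X$. By construction
$\mathcal E_X(\prod_{x\in\Delta}(1+v\Phi_x))=1$. Let $n(H)$ be the number of walls of
$H$, and put
\[
\Psi_X=\frac{\xi(H)}{n(H)}\,\Phi_X\Omega_X .
\]
The factor $\Phi_X$ separates the core from the exterior of $H$. Hence, for $f'$
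supported outside $H$ and $f$ supported in $\Delta$,
\begin{equation}
\int_\Lambda f'\,\Psi_X\,f=\frac{\xi(H)}{n(H)}
\Big(\int_\Lambda f'\Phi_H\Big)\mathcal E_X(f). \label{key}
\end{equation}
The same identity holds with $\mathcal E_{X'}$ in place of $\int_\Lambda$, if $H$ and
the support of $f'$ lie in the core of $X'$.

Call two walls compatible if their hulls are disjoint and nonadjacent, or if the hull
of one lies in the core of the other. The complement of a core is connected, so a core
contains the hull of each of its connected subsets. It follows that walls at distance
at least two are always compatible. Let $\Pi$ be the sum of $\prod\Psi_X$ over all
families of pairwise compatible walls. It is even and invariant. Let $\Pi_\Delta$ be
the same sum over walls with hulls in $\Delta$.

We claim that $\mathcal E_X(\Pi_\Delta)=1$ for every wall, and use induction on the
size of the hull. Group the families by their outermost walls, and apply (\ref{key})
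and the inductive hypothesis. This gives
\[
\mathcal E_X(\Pi_\Delta)=\sum_{\{H_i\}}
\mathcal E_X\Big(\prod_i\xi(H_i)\Phi_{H_i}\Big)
=\mathcal E_X\Big(\prod_{x\in\Delta}(1+v\Phi_x)\Big)=1 .
\]
The sum is over families of disjoint nonadjacent droplets in $\Delta$, and the second
equality groups the sets $W\subset\Delta$ by their outer droplets. In the same way
$\int_\Lambda\Pi=\Xi P(\mathcal A)$. Thus, conditioned on $\mathcal A$, the sum over
topologies is exactly a gas of thin walls.

Let us show that this gas is a weak interaction. Take a compatible family. Its walls
are disjoint, and we denote their union by $Y$. Put $f=\prod\Psi_X$, and let $\chi_A$
be any monomial. If $\chi_A$ has a variable on $Y$, then $f\chi_A=0$. Otherwise
(\ref{key}) splits $\int_\Lambda f\chi_A$, up to a sign, into one factor for the
exterior and one for each wall. The factor of a wall $X$ is
\[
\frac{\xi(H)}{n(H)}\,\mathcal E_X\Big(\chi_{A'}\prod_i\Phi_{H_i}\Big).
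\]
Here $H_i$ are the hulls of the outermost walls in $\Delta$, and $\chi_{A'}$ is the
part of $\chi_A$ in $\Delta\setminus\bigcup H_i$.

We apply (\ref{main}) to this factor. At least $3^{-d}|\partial H_i|$ links leave
$H_i$. Thanks to the collar, none of them ends at a star. Each variable of $\chi_{A'}$
lowers the sum in (\ref{main}) by at most $2d$. Put $\tau=3^{-d}\sigma$ and
$\beta=e^{2d\sigma}$. Using (\ref{xi}), we bound the factor by
\[
\frac{e^{q|H|}\,e^{q(|\Lambda|-|\Delta|)}}{e^{q|\Lambda|}\,\pi_X}\,
\beta^{|A'|}\prod_ie^{-\tau F|\partial H_i|}.
\]
The volume terms cancel. The fraction equals $e^{q|X|}/\pi_X$, which by (\ref{q}) and
(\ref{wall}) is at most $c^{|\partial H|}$, with $c$ independent of $F$. The exterior
factor obeys the same bound without the fraction. Every hull occurs once among the
$H_i$, so for large $F$
\begin{equation}
\Big|\int_\Lambda f\chi_A\Big|\leq\beta^{|A|}e^{-\tau F|Y|/3}. \label{dual}
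\end{equation}

This bound on moments gives a bound on norms. By a shift of variables,
\[
(\mu_C*f)(\psi)=\int_\Lambda f(\chi)\,e^{(\psi,K\chi)-\frac12(\psi,K\psi)}.
\]
Since $f$ depends on at most $3^d|Y|$ sites, we may set $\psi=0$ elsewhere. Give each
$\chi$ the weight $\beta$ and each $\psi$ the weight $2h\leq1$. The exponent then has
norm at most $chF|Y|$, and (\ref{dual}) gives
\[
\|\mu_C*f\|_{2h}\leq e^{(ch-\tau/3)F|Y|}.
\]
We fix $h$ so small that $ch\leq\tau/12$. Then we fix $r$ so large that (\ref{D0})
holds, which is possible since $1/|p|$ is integrable. Both numbers depend only on $d$.
Since $\mu_{C-D_0}=\mu_{-D_0}*\mu_C$, the bound (\ref{gram}) gives
\begin{equation}
\|\mu_{C-D_0}*f\|_h\leq e^{-\tau F|Y|/4}. \label{sm}
\end{equation}

The covariance $C-D_0$ is a polynomial in $K$ of degree $2r-1$, so it has finite
range. Collect walls into groups by joining those at distance at most $2r+1$. Walls
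of different groups are compatible, and the convolution factorizes over groups. Hence
\[
\mu_{C-D_0}*\Pi=\sum_{\{Y_k\}}\prod_k\mathcal K(Y_k),
\]
where the sets $Y_k$ are connected by steps of length at most $2r+1$ and are separated
by larger distances. Here $\mathcal K(Y)$ is the sum of $\mu_{C-D_0}*f$ over the
compatible families with union $Y$. A set $Y$ has at most $c^{|Y|}$ partitions into
connected sets, so by (\ref{sm}) $\|\mathcal K(Y)\|_h\leq e^{-\tau F|Y|/5}$.

This is a polymer gas with weights in the commutative Banach algebra of even
polynomials. At most $c^n$ polymers of size $n$ contain a given site. So for large $F$
the numbers $\|\mathcal K(Y)\|_he^{\tau F|Y|/10}$ satisfy the Koteck\'y--Preiss
condition \cite{KP}: their sum over the polymers which conflict with $Y'$, taken with
the weight $e^{|Y|}$, is at most $|Y'|$. The cluster expansion of the logarithm
therefore converges absolutely, and the norms of the clusters near a given site are
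summable with the weight $\exp(\tau F\sum|Y_k|/10)$. A cluster has diameter at most
$c\sum|Y_k|$. Hence $\mu_{C-D_0}*\Pi\propto e^{\mathcal V_0}$ with
$\|\mathcal V_0\|_{h,\ell_0}\leq e^{-\eta F}$. By (D), the Green function
$\widetilde G$ of the gas of walls obeys (\ref{ml}) with accuracy $e^{-\eta F}$.

We must still compare $\widetilde G$ with $G_{\mathcal A}=\mathsf E[G_W|\mathcal A]$,
since refilling changes the interior of droplets. Expand both over outer droplets. If
neither $x$ nor $y$ lies in a droplet, the terms coincide. If some droplet contains
just one of them, both terms vanish by parity. Therefore
\begin{equation}
\widetilde G(x,y)-G_{\mathcal A}(x,y)=\sum_{H\ni x,y}
\mathsf E\big[1_{\{H\ {\rm outer}\}}(g_H-G_W(x,y))\,\big|\,\mathcal A\big].
\label{cmp}
\end{equation}
Here $g_H$ is the mean of $\mathcal E_X(\chi_x^1\chi_y^1\Pi_\Delta)$ over the walls of
$H$, a term being zero if $x$ or $y$ lies in $X$.

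The same expansion applies to $\mathcal E_X(\chi_x^1\chi_y^1\Pi_\Delta)$, with the
condition $W\cap\Gamma=\emptyset$ and the outer droplets of $W\cap\Delta$. It expresses
this quantity as the conditional mean of a variable which equals either $G_W(x,y)$ or
$g_{H'}$ for a smaller droplet $H'$. By (\ref{mom}) and induction,
$|g_H|\leq v^{-2/F}|H|\leq c|H|$. At most one outer droplet contains $x$, and if it
also contains $y$, then $|\partial H|>|x-y|$. The Schwarz inequality, (\ref{mom}) and
(\ref{mix}) now bound (\ref{cmp}) by
\[
c\Big(\sum_{H\ni x,y}|H|^2\delta^{|\partial H|}\Big)^{1/2}
\leq c\,(c\delta)^{(1+|x-y|)/2}.
\]
So $K(p)(\widetilde G(p)-G_{\mathcal A}(p))=O(e^{-\eta F}|p|)$, and $G_{\mathcal A}$
also obeys (\ref{ml}) with accuracy $e^{-\eta F}$. Finally, (\ref{mom}) and (\ref{ph})
give $G(x,y)-G_{\mathcal A}(x,y)\to0$ as $L\to\infty$. This completes the proof of (C).

\section{Conclusions}

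The results concern a lattice with voids and massless fermions. We have not included
handles, bosons or gauge fields. The number $F_0$ which our estimates give is very
large, so they do not decide whether there is an intermediate phase for $F=4$, and we
make no claim about a continuum limit at $v_c$.

For $F\geq F_0$ the questions left open in Ref. \cite{KS} have the following answers.
The transition is of first order and is driven by the competition between the fermion
determinant and the cosmological term. The topology in which fermions are stable is a
space with one component which fills almost all the volume and contains rare finite
voids. Above $v_c$ space breaks into finite pieces, and only then does the pole
disappear. The cutoff function is
\[
\overline N(p)=\left\{
\begin{array}{ll}
Z+O(e^{-\eta F}|p|^{1/2}),\quad & v<v_c,\\[1mm]
O(p^2), & v>v_c,
\end{array}\right.
\]
where both $Z$ and $v_c$ equal $1+O(e^{-\eta F})$. In particular, in the stable phase
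$\overline N$ is close to one at all momenta, so that voids neither destroy the pole
nor supply an ultraviolet cutoff of their own.

\begin{thebibliography}{99}
\bibitem{KS} A.A. Kirillov, E.P. Savelova, Instability of fermions with respect to
topology fluctuations, arXiv:0810.3116.
\bibitem{KSb} A.A. Kirillov, E.P. Savelova, On the behavior of bosonic systems in the
presence of topology fluctuations, arXiv:0808.2478.
\bibitem{AC1} V. Ayyar, S. Chandrasekharan, Phys. Rev. D 91 (2015) 065035;
Phys. Rev. D 93 (2016) 081701.
\bibitem{Cat} S. Catterall, JHEP 01 (2016) 121; S. Catterall, D. Schaich,
Phys. Rev. D 96 (2017) 034506.
\bibitem{EP} E. Eichten, J. Preskill, Nucl. Phys. B 268 (1986) 179.
\bibitem{MBCM} S. Maiti, D. Banerjee, S. Chandrasekharan, M.K. Marinkovic, Phase
diagram of a lattice fermion model with symmetric mass generation, arXiv:2602.18360.
\bibitem{AC2} V. Ayyar, S. Chandrasekharan, JHEP 10 (2016) 058.
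\bibitem{BCHH} N. Butt, S. Catterall, G. Hartshaw, A. Hasenfratz, Searching for
symmetric mass generation with staggered fermions in four dimensions,
arXiv:2608.18239.
\bibitem{GM} A. Giuliani, V. Mastropietro, Commun. Math. Phys. 293 (2010) 301;
V. Mastropietro, Weyl semimetallic phase in an interacting lattice system,
arXiv:1405.6844.
\bibitem{Lieb} E.H. Lieb, Phys. Rev. Lett. 73 (1994) 2158.
\bibitem{GP} L. Goller, M. Porta, Stability of the $\pi$-flux phase for
$\mathbb Z_2$ lattice gauge theory coupled to fermionic matter, arXiv:2501.10065.
\bibitem{FG} S. Fabbri, L. Goller, Chiral long-range order in three Euclidean lattice
Gross--Neveu models, arXiv:2606.13075.
\bibitem{FILS} J. Fr\"ohlich, R. Israel, E.H. Lieb, B. Simon, Commun. Math. Phys. 62
(1978) 1.
\bibitem{KSh} R. Koteck\'y, S.B. Shlosman, Commun. Math. Phys. 83 (1982) 493.
\bibitem{Tim} \'A. Tim\'ar, Proc. Amer. Math. Soc. 141 (2013) 475.
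\bibitem{BM} J. van den Berg, C. Maes, Ann. Probab. 22 (1994) 749.
\bibitem{GMR} A. Giuliani, V. Mastropietro, S. Rychkov, Gentle introduction to
rigorous renormalization group: a worked fermionic example, arXiv:2008.04361.
\bibitem{Les} A. Lesniewski, Commun. Math. Phys. 108 (1987) 437.
\bibitem{PS} S.A. Pirogov, Ya.G. Sinai, Theor. Math. Phys. 25 (1975) 1185;
26 (1976) 39.
\bibitem{KP} R. Koteck\'y, D. Preiss, Commun. Math. Phys. 103 (1986) 491.
\end{thebibliography}

\end{document}
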